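\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\mm}{\mathtt{m}}

\begin{document}

\begin{center}
{\Large\bf Speed of extinction for continuous state branching processes with competition in a L\'evy environment}
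\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the survival probability of a continuous state branching process in a L\'evy environment when the individuals compete and the carrying capacity $K$ is large. The branching and competition mechanisms are general. In the weakly subcritical regime we give an equivalent of the probability of survival up to time $t$ which is valid however $t$ and $K$ go to infinity. It shows that the speed $t^{-3/2}e^{\Phi(\gamma)t}$, obtained by Cardona-Tob\'on and Pardo \cite{CPw} without competition, persists if and only if $t=o(\log^2K)$, and that the transition is described by the maximum of a Brownian excursion. We also find the behaviour of the exponential rate of extinction in all five regimes. In the critical, weakly subcritical and intermediate subcritical regimes, competition shifts the rate by an explicit multiple of $\log^{-2}K$. In the strongly subcritical regime the shift is polynomial and we compute its exponent. In the supercritical regime we obtain an exact equivalent of the rate under first moment assumptions only.
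\end{abstract}

\section{Introduction and main results}

This paper deals with the extinction of a population subject to random reproduction, to a random environment and to competition. Without competition, the model is the \emph{continuous state branching process in a L\'evy environment} (CBLE) of He et al.\ \cite{HLX} and Palau and Pardo \cite{PP}. The logarithm of its quenched mean is a L\'evy process $\xi$, whose Laplace exponent we denote by $\Phi$. The sign of the mean of $\xi$ separates the \emph{supercritical}, \emph{critical} and \emph{subcritical} regimes. The last one is called \emph{weakly}, \emph{intermediate} or \emph{strongly} subcritical when $\Phi'(1)$ is positive, zero or negative.

The speed of extinction of CBLEs was first computed for stable branching mechanisms, see B\"oinghoff and Hutzenthaler \cite{BH}, Bansaye et al.\ \cite{BPS13}, Li and Xu \cite{LX} and Palau et al.\ \cite{PPS}. More general mechanisms were treated by Bansaye et al.\ \cite{BPS21} in the critical regime and by Cardona-Tob\'on and Pardo \cite{CPs,CPw} in the subcritical ones. For recent work on the law conditioned on survival, see \cite{Li26,LZZ}. In the weakly subcritical regime, the result of \cite{CPw} reads
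\begin{equation}\label{classical}
\PP_z(Z_t>0)\sim \mathfrak{B}(z)\,t^{-3/2}e^{\Phi(\gamma)t},\qquad\text{where }\Phi'(\gamma)=0 .
\end{equation}

The populations which contribute to \eqref{classical} survive by becoming extremely large (see Afanasyev et al.\ \cite{ABKV} for the discrete setting). Their logarithm reaches the order $\sqrt t$. It is thus natural to ask for the speed of extinction in a habitat with a large but finite carrying capacity $K$. The branching property is then lost, and with it the backward differential equation on which the above works on CBLEs rely.

In a constant environment, sharp results are due to Chazottes et al.\ \cite{CCM} for birth and death processes, and Li et al.\ \cite{LWZ} studied quasi-stationarity in the continuous state setting. In a L\'evy environment, Leman and Pardo \cite{LP} proved that the process with competition comes down from infinity and has a finite mean extinction time. In \cite{LPb} they computed the Laplace transform of this time for logistic competition and a Brownian environment. The dependence on $K$ is a classical question in ecology: Lande \cite{Lande} argued that in the supercritical regime the extinction time grows as a power of $K$. The closest rigorous work we know of is by Prodhomme and Strickler \cite{PS}, on an epidemic model in a finite Markovian environment. They obtain the logarithmic order of the extinction rate in the supercritical case, and an upper bound of order $\log K$ for the mean extinction time in the subcritical case.

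Our main contribution is an equivalent of the survival probability in the weakly subcritical regime which holds for all large $t$ and $K$, with no relation between them. We complement it with the asymptotic behaviour of the extinction rate in each of the five regimes. The picture behind the results is as follows. Between the levels $0$ and $\log K$, the logarithm of the population size moves like $\xi$. After an Esscher transform with parameter $\gamma\in[0,1]$, branching kills the process near the lower level unless $\gamma=1$, and competition kills it near the upper level unless $\gamma=0$. In these two exceptional cases the corresponding level is reflecting.

We work with the generator instead of fluctuation theory. Several ideas come from elsewhere. Bounding a principal eigenvalue by sub- and supersolutions is classical. A shift of order $\log^{-2}K$ caused by a cutoff is familiar from the work of Brunet and Derrida \cite{BD} on fronts. Matching a harmonic function near the boundary with a Brownian approximation away from it is in the spirit of Denisov and Wachtel \cite{DW}. Lemma \ref{lem:qsd} below is the analogue of a result in \cite{PS}.

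\subsection{Main results}

Let $\xi$ be a non-deterministic L\'evy process issued from $0$, with drift $\alpha$, Gaussian coefficient $\sigma$ and L\'evy measure $\Pi$. We put $\Phi(s)=\log\EE[e^{s\xi_1}]\in(-\infty,\infty]$, and we let $S$ be the L\'evy process such that $\ud e^{\xi_t}=e^{\xi_{t-}}\ud S_t$. The branching mechanism is
\[
\psi(\lambda)=\lambda\Psi(\lambda)=\varrho^2\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda x}-1+\lambda x\big)\mu(\ud x),\qquad \int_{(0,\infty)}(x\wedge x^2)\mu(\ud x)<\infty .
\]
A linear term in $\psi$ can be included in the drift of $\xi$. The per capita competition is a continuous, strictly increasing function $g$ on $[0,\infty)$ with $g(0)=0$. The logistic case is $g(x)=x$. For $K\in(1,\infty]$, let $Z$ be the unique non-negative strong solution (see \cite{PP,LP}) of
\begin{equation}\label{SDE}
\begin{split}
Z_t=z&-\int_0^tZ_s\,g(Z_s/K)\,\ud s+\sqrt{2\varrho^2}\int_0^t\!\int_0^{Z_s}W(\ud s,\ud u)\\
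&+\int_0^t\!\int_{(0,\infty)}\!\int_0^{Z_{s-}}x\,\widetilde N(\ud s,\ud x,\ud u)+\int_0^tZ_{s-}\,\ud S_s .
\end{split}
\end{equation}
Here $W$ is a white noise, $\widetilde N$ is a compensated Poisson random measure with intensity $\ud s\,\mu(\ud x)\ud u$, and $W$, $N$, $\xi$ are independent. We write $\PP^K_z$ for the law of $Z$ and $T$ for its hitting time of $0$. The case $K=\infty$ is the CBLE. Throughout the paper we assume
\begin{equation}\label{H1}\tag{\bf H1}
\int^\infty\frac{\ud x}{x\Psi(x)}<\infty\qquad\text{and}\qquad\int^\infty\frac{\ud x}{xg(x)}<\infty .
\end{equation}
The first part is Grey's condition. The second is the condition of \cite{LP} for coming down from infinity. Our first statement defines the extinction rate.

\begin{proposition}\label{prop:fixed}
Let $K<\infty$. There exist $\lambda_K\in(0,\infty)$, a probability measure $\nu_K$ on $(0,\infty)$, a bounded non-decreasing function $h_K>0$ on $(0,\infty)$ and constants $C_K,c_K>0$ such that, for every bounded Borel function $f$ and all $t\ge0$,
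\[
\sup_{z>0}\Big|e^{\lambda_Kt}\,\EE^K_z\big[f(Z_t)\ind_{\{Z_t>0\}}\big]-h_K(z)\nu_K(f)\Big|\le C_Ke^{-c_Kt}\|f\|_\infty .
\]
\end{proposition}

Thus $\PP^K_z(Z_t>0)\sim h_K(z)e^{-\lambda_Kt}$ for fixed $K$. The law $\nu_K$ is quasi-stationary, and $1/\lambda_K$ is the mean extinction time under it.

We now let $K$ grow. In the critical regime we assume that $\xi_1$ is centred with finite variance $\sigma_0^2$, and we put $\gamma=0$. In the subcritical regimes we assume, as in \cite{CPw}, that $\Phi(\vartheta)<\infty$ for some $\vartheta>1$. The equation $\Phi'(\gamma)=0$ has a root $\gamma\in(0,1)$ in the weakly subcritical regime, and the root $\gamma=1$ in the intermediate one. In both cases we put $\sigma_\gamma^2=\Phi''(\gamma)$. We shall use the condition
\begin{equation}\label{H2}\tag{\bf H2}
\Psi(x)+g(x)=o\big(\log^{-2}x\big)\qquad\text{as }x\to0 .
\end{equation}
For $\Psi$, it follows from $\int^\infty x\log^2x\,\mu(\ud x)<\infty$.

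\begin{theorem}[Critical and subcritical rates]\label{thm:rates}
As $K\to\infty$, the following hold.

{\rm(i)} Under \eqref{H2},
\[
\big(\lambda_K+\Phi(\gamma)\big)\log^2K\longrightarrow
\begin{cases}
\pi^2\sigma_\gamma^2/2&\text{in the weakly subcritical regime},\\
\pi^2\sigma_\gamma^2/8&\text{in the critical and intermediate regimes}.
\end{cases}
\]

{\rm(ii)} In the strongly subcritical regime, suppose that for some $a\in(0,1]$ we have $g(x)\asymp x^a$ as $x\to0$ and $\int^\infty x^{1+a}\mu(\ud x)<\infty$. Then
\[
\lambda_K+\Phi(1)=K^{-\kappa+o(1)},\qquad\text{where}\quad\kappa=\sup\{p\in[0,a]:\Phi(1+p)\le\Phi(1)\}>0 .
\]
\end{theorem}

For our main theorem we strengthen \eqref{H2} to
\begin{equation}\label{H3}\tag{\bf H3}
\Psi(x)+g(x)=O(x^\beta)\quad\text{as }x\to0,\quad\text{for some }\beta>0 .
\end{equation}
We say that $\xi$ is non-lattice if the law of $\xi_1$ is not carried by a set of the form $a+b\mathbb Z$. We also introduce the function
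\[
\Theta(s)=\sqrt2\,\pi^{5/2}s^{3/2}\sum_{n\ge1}n^2e^{-(n^2-1)\pi^2s/2},\quad s>0,\qquad\Theta(0)=1,
\]
which is continuous on $[0,\infty)$.

\begin{theorem}[Weakly subcritical regime]\label{thm:weak}
Assume that the regime is weakly subcritical, that $\xi$ is non-lattice and that \eqref{H3} holds. For every $z>0$ there is a constant $\mathfrak B(z)\in(0,\infty)$, which does not depend on $g$, such that
\[
\PP_z^K(Z_t>0)\sim\mathfrak B(z)\,t^{-3/2}\,e^{-\lambda_Kt}\;\Theta\!\left(\frac{\sigma_\gamma^2\,t}{\log^2K}\right)\qquad\text{as }\min(t,K)\to\infty .
\]
The value $K=\infty$ is allowed, with $\lambda_\infty=-\Phi(\gamma)$.
\end{theorem}

Let $\mathbf e$ be the normalised Brownian excursion. By a formula of Chung \cite{Chung}, $e^{-\pi^2s/2}\Theta(s)=\PP(\max\mathbf e\le s^{-1/2})$. Hence the two theorems give
\[
\frac{\PP^K_z(Z_t>0)}{\PP^\infty_z(Z_t>0)}=\PP\left(\max\mathbf e\le\frac{\log K}{\sigma_\gamma\sqrt t}\right)+o(1).
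\]
In particular, \eqref{classical} remains true under competition if and only if $t=o(\log^2K)$.

To treat the supercritical regime, we consider for $G\in\{g,\Psi\}$ the pathwise equation
\begin{equation}\label{flow}
\log Y_t=\log Y_0+\xi_t-\int_0^tG(Y_s)\,\ud s .
\end{equation}
We denote its solution by $X$ when $G=g$, and by $U$ when $G=\Psi$. If $\EE[\xi_1]\in(0,\infty)$, each of these processes has a unique stationary law on $(0,\infty)$, see Lemma \ref{lem:stat}. Let $\cX$ and $\cU$ be independent variables with these two laws.

\begin{theorem}[Supercritical regime]\label{thm:super}
Assume that $\mm:=\EE[\xi_1]\in(0,\infty)$, that $\xi$ is not a subordinator and that $\int_0^1g(x)x^{-1}\ud x<\infty$. Then, as $K\to\infty$,
\begin{equation}\label{universal}
\lambda_K\sim\Lambda(K):=\EE\Big[g(\cX)\,K\cX\cU\,e^{-K\cX\cU}\Big].
\end{equation}
If moreover $\overline\Pi(y):=\Pi(-\infty,-y)$ is regularly varying at infinity with index smaller than $-1$, then $\lambda_K\sim\overline\Pi(\log K)$.
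\end{theorem}

{\bf Some comments about our results:}
The assumptions on $\psi$ in \cite{CPw} imply those in \eqref{H1} and \eqref{H3}. So for non-lattice environments the case $K=\infty$ of Theorem \ref{thm:weak} contains \eqref{classical}, which our proof does not use.

Formula \eqref{universal} needs no exponential moment of the environment, no non-lattice assumption and no $x\log x$ condition on $\mu$. It does not presuppose a power law. Indeed, with heavy-tailed catastrophes the mean extinction time is only polylogarithmic in $K$, and to first order it depends neither on $\psi$ nor on $g$.

We prove the joint asymptotics in $(t,K)$ only in the weakly subcritical regime. In the strongly subcritical regime we identify the exponent of the shift, but not an equivalent.

\section{Proofs}

We first collect some facts on $Z$ and prove Proposition \ref{prop:fixed}. We then prove the three theorems in turn, and we end with the stable case. We write $L=\log K$. The letters $c,C$ denote positive constants which may change from line to line. Except in the proof of Proposition \ref{prop:fixed}, they do not depend on $K$.

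\subsection{Preliminaries}

We use the following results from \cite[Theorem 2.2]{DL} and \cite[Proposition 1.1 and its proof, Theorem 1.2]{LP}.
\begin{itemize}
\item[(F1)] Solutions of \eqref{SDE} driven by the same noises are ordered: a larger initial value and a smaller competition term give a larger path.
\item[(F2)] For bounded Borel $f$, we have $|\EE^K_z[f(Z_t)]-\EE^K_{z'}[f(Z_t)]|\le2\|f\|_\infty\PP^\infty_{|z-z'|}(Z_t>0)$.
\item[(F3)] If $K<\infty$, then $\sup_z\EE^K_z[T]<\infty$, and $\inf_z\PP^K_z(\inf_{s\le t}Z_s\le M)\to1$ as $M\to\infty$, for each $t>0$.
\end{itemize}

Since $G$ is increasing, \eqref{flow} has a unique solution. It increases with $Y_0$, and the distance between the logarithms of two solutions does not increase in time. Fix $t>0$ and let $M=\sup_{s\le t}(\xi_t-\xi_s)$. Then $\widetilde Y_s=Y_se^{\xi_t-\xi_s-M}\le Y_s$ satisfies $(\log\widetilde Y)'\le-G(\widetilde Y)$ on $[0,t]$. By \eqref{H1},
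\begin{equation}\label{cdi}
Y_t\le C_t\exp\Big\{\sup_{s\le t}(\xi_t-\xi_s)\Big\}\qquad\text{whatever }Y_0 .
\end{equation}
We may therefore start $Y$ from $\infty$. After time reversal, the formula for the Laplace transform of a CBLE \cite[Theorem 3.4]{HLX} becomes
\begin{equation}\label{duality}
\EE^\infty_z\big[e^{-\lambda Z_t}\big]=\EE\big[e^{-zU_t}\big],\qquad U_0=\lambda\in(0,\infty].
\end{equation}
For $\lambda=\infty$ the left-hand side is $\PP_z^\infty(Z_t=0)$.

Put $Df(z)=zf'(z)$. The generator of $Z$ is $\cL_K=\cA+\cB-g(z/K)D$, where
\begin{align*}
\cA f(z)&=\alpha Df(z)+\frac{\sigma^2}2D^2f(z)+\int\big(f(ze^y)-f(z)-y\ind_{\{|y|<1\}}Df(z)\big)\Pi(\ud y),\\
\cB f(z)&=z\varrho^2f''(z)+z\int\big(f(z+x)-f(z)-xf'(z)\big)\mu(\ud x)=z\int_{[0,\infty)}f''(z+x)\,\fn(\ud x),
\end{align*}
and $\fn(\ud x)=\varrho^2\delta_0(\ud x)+\big(\int_x^\infty\mu(u,\infty)\ud u\big)\ud x$. We have $\cA z^s=\Phi(s)z^s$ and $\cB e^{-uz}=z\psi(u)e^{-uz}$. Also, $\cL_Kf\le\cA f$ when $f$ is non-decreasing and concave. The density of $\fn$ on $(0,\infty)$ is non-increasing, so $\fn(jz,(j+1)z]\le\fn[0,z]$ for $j\ge0$. Since $\int e^{-x/z}\fn(\ud x)=z\Psi(1/z)$, we obtain for each fixed $s<1$, uniformly in $z>0$,
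\begin{equation}\label{nest}
\fn[0,z]\asymp z\Psi(1/z)\qquad\text{and}\qquad z\int(z+x)^{s-2}\fn(\ud x)\asymp z^s\Psi(1/z).
\end{equation}

A \emph{test function} is a function $f\in C[0,\infty)\cap C^2(0,\infty)$ such that $\int_{|y|\ge1}|f(ze^y)|\Pi(\ud y)+\int_1^\infty|f(z+x)|\mu(\ud x)$ is locally bounded on $(0,\infty)$. Let $\tau_n$ be the exit time of $Z$ from $(1/n,n)$. By It\^o's formula, $f(Z_{t\wedge\tau_n})-\int_0^{t\wedge\tau_n}\cL_Kf(Z_s)\ud s$ is a martingale. Since $Ze^{-\xi}$ is a non-negative supermartingale, we have $\tau_n\uparrow T$ and $Z_{t\wedge\tau_n}\to Z_t$.

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Let $P_tf(z)=\EE^K_z[f(Z_t)\ind_{\{Z_t>0\}}]$ and $t>0$. By \eqref{cdi} and \eqref{duality}, the bound in (F2) tends to $0$ with $|z-z'|$. By (F1) and (F3), $Z_{t/2}$ increases to a finite limit as $z\uparrow\infty$. Writing $P_t=P_{t/2}P_{t/2}$, we see that the functions $P_tf$ with $\|f\|_\infty\le1$ extend to an equicontinuous family on $[0,\infty]$. So $(P_t)$ is a semigroup of positive compact contractions on $C_0((0,\infty])$. For $f$ in this space, $P_tf\to f$ pointwise as $t\to0$; at the point $\infty$ this follows from (F1). The semigroup is therefore strongly continuous.

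We next prove irreducibility. Fix distinct $z,x_0\in(0,\infty)$ and put $d(x)=\log^2(x/x_0)$. For $0<\delta<d(z)$, let $J=\{x:\delta\le d(x)\le d(z)+1\}$ and $f=e^{-pd}$. There is $c>0$ such that $|d(x+u)-d(x)|\ge cu$ for $x\in J$ and $0\le u\le c$. We use $e^{-v}-1+v\ge e^{-|v|}-1+|v|\ge0$ for the small jumps, and $f\ge0$ for the large ones. This gives
\[
\cL_Kf(x)\ge\big(x\psi(cp)-C(1+p)\big)f(x),\qquad x\in J .
\]
The right-hand side is positive for large $p$, since $\Psi(\infty)=\infty$. The exit time $\tau$ from $J$ is finite by (F3), so $\EE^K_z[f(Z_\tau)]\ge f(z)$. This forces $\PP^K_z(d(Z_\tau)\le\delta)>0$. Hence $Z$ spends a positive expected time in any neighbourhood of $x_0$. By the semigroup property, the same holds from $\infty$.

In particular $\PP^K_1(Z_s\ge1)>0$ for some $s>0$, and (F1) gives $\PP^K_1(T>ns)\ge\PP^K_1(Z_s\ge1)^n$. Together with (F3), this shows that the growth bound $-\lambda_K$ of the semigroup lies in $(-\infty,0)$.

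We now apply the Perron--Frobenius theorem \cite[Theorem VI.3.5]{EN} to $e^{\lambda_Kt}P_t$. It states that a positive, irreducible, quasi-compact, strongly continuous semigroup with spectral bound $0$ converges exponentially fast in norm to $h\otimes\nu$, with $h$ and $\nu$ strictly positive. We normalise $\nu$ to be a probability measure. It does not charge $\infty$, because no $P_t(z,\cdot)$ with $t>0$ does. Convergence in operator norm is uniform convergence in total variation, so it extends to Borel functions. Finally, $h$ is non-decreasing by (F1).
\end{proof}

It follows that $P_th_K=e^{-\lambda_Kt}h_K$ and $\nu_KP_t=e^{-\lambda_Kt}\nu_K$. By (F1), $\lambda_K$ is non-increasing in $K$.

\begin{lemma}\label{lem:test}
Let $K<\infty$, let $f$ be a test function and let $\ell\in\mathbb R$.
\begin{itemize}
\item[\rm(i)] If $f\ge0$ and $(\cL_K+\lambda_K)f$ is bounded above, then $\nu_K((\cL_K+\lambda_K)f)\ge0$. In particular, if $f>0$ and $\cL_Kf\le-\ell f$ on $(0,\infty)$, then $\lambda_K\ge\ell$.
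\item[\rm(ii)] If $f(0)\le0<\sup f<\infty$ and $\cL_Kf\ge-\ell f$ on $\{f>0\}$, then $\lambda_K\le\ell$.
\item[\rm(iii)] If $f$ is bounded and $\cL_Kf$ is bounded above or below, then $\nu_K(\cL_Kf)=\lambda_K(f(0)-\nu_K(f))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F_N=\max\{(\cL_K+\lambda_K)f,-N\}$. Stopping $e^{\lambda_Kt}f(Z_t)$ at $\tau_n$ and letting $n\to\infty$ gives $0\le f(z)+\int_0^te^{\lambda_Ks}P_sF_N(z)\ud s$. We divide by $t$, and let $t\to\infty$ and then $N\to\infty$.

(ii) Take $z$ with $f(z)>0$ and stop $e^{\ell t}f(Z_t)$ when $f(Z_t)\le0$, which happens no later than $T$. Fatou's lemma gives $f(z)\le e^{\ell t}\,\PP^K_z(T>t)\sup f$.

(iii) By dominated and monotone convergence, $\EE^K_z[f(Z_t)]-f(z)=\int_0^tP_s\cL_Kf(z)\ud s$. It remains to integrate against $\nu_K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rates}}

Let $\PP^{(s)}$ be the Esscher transform, with density $e^{s\xi_t-t\Phi(s)}$ up to time $t$. In the setting of part (i), $\xi_1$ is centred with variance $\sigma_\gamma^2$ under $\PP^{(\gamma)}$. We denote by $\cG$ the generator of $\xi$ under this measure. If $f(z)=z^\gamma\phi(y)$ with $y=\log z$, then
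\begin{equation}\label{tilt}
\begin{gathered}
(\cA-\Phi(\gamma))f=z^\gamma\cG\phi,\qquad Df=z^\gamma(\gamma\phi+\phi'),\\
f''=z^{\gamma-2}\big(\gamma(\gamma-1)\phi+(2\gamma-1)\phi'+\phi''\big).
\end{gathered}
\end{equation}
For $\chi\in C^3_b(\mathbb R)$, Taylor's formula and dominated convergence give, uniformly in $y$,
\begin{equation}\label{taylor}
\cG[\chi(\cdot/L)](y)=\frac{\sigma_\gamma^2}{2L^2}\chi''(y/L)+o(L^{-2}).
\end{equation}

\begin{proof}[Proof of part (i)]
Put $\omega_*=\pi$ if $\gamma\in(0,1)$ and $\omega_*=\pi/2$ otherwise. For $\omega>0$, write $\ell_\omega=-\Phi(\gamma)+\sigma_\gamma^2\omega^2/(2L^2)$.

\emph{Upper bound.} Let $\omega>\omega_*$, and let $b,\delta>0$ be small. Define $d(x)$ as $(1-2\delta-x)^+$, $|x-1/2|$ or $(x-2\delta)^+$ according as $\gamma=0$, $\gamma\in(0,1)$ or $\gamma=1$. Let $\chi$ be the convolution of $b+\cos(\min\{\omega d(x),\pi\})$ with a narrow smooth probability density. Then $\chi'$ has compact support, $\sup\chi>0$, and
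\[
\chi''+\omega^2\chi\ge b\omega^2\qquad\text{on }\{\chi>0\}.
\]
On $(-\infty,\delta]$, the function $\chi$ is negative if $\gamma<1$ and constant if $\gamma=1$. On $[1-\delta,\infty)$, it is negative if $\gamma>0$ and constant if $\gamma=0$.

Let $f(z)=z^\gamma\chi(y/L)$ and take $z$ with $f(z)>0$. Either $z\le K^{1-\delta}$ or $Df(z)=0$, so $g(z/K)|Df(z)|\le Cg(K^{-\delta})z^\gamma$. If $\gamma<1$, then $z\ge K^\delta$, and \eqref{nest} gives $|\cB f(z)|\le C\Psi(K^{-\delta})z^\gamma$. If $\gamma=1$, then \eqref{tilt} shows that $\|f''\|_\infty\le CK^{-\delta}$ and $\int_0^\infty|f''(x)|\ud x\le C$. The density of $\fn$ beyond $K^\delta$ is at most $K^{-\delta}\fn[0,K^\delta]$, so again
\[
|\cB f(z)|\le CzK^{-\delta}\fn[0,K^\delta]\le C\Psi(K^{-\delta})z .
\]
By \eqref{H2} these terms are $o(L^{-2})z^\gamma$. Hence \eqref{taylor} yields $(\cL_K+\ell_\omega)f\ge0$ on $\{f>0\}$ for large $K$. Lemma \ref{lem:test}(ii) gives $\lambda_K\le\ell_\omega$.

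\emph{Lower bound.} We first build a corrector. For $A>1$, let
\[
w(z)=\int_A^\infty u^{-\gamma}\big(1-e^{-uz}\big)\frac{\ud u}{\psi(u)}+\int_A^\infty(Ku)^\gamma\big(1-e^{-z/(Ku)}\big)\frac{\ud u}{ug(u)} .
\]
This function is increasing and concave. Let $\epsilon_A=\int_A^\infty\big(1/\psi(u)+1/(ug(u))\big)\ud u$, which tends to $0$ as $A\to\infty$. The function
\begin{equation}\label{defF}
F(y)=e^{-\gamma y}\big(1-e^{-e^y}\big)
\end{equation}
belongs to $C_b^2(\mathbb R)$, so $w+|\cA w|\le C\epsilon_Az^\gamma$. For $z\le1/A$,
\[
\cB w(z)\le-z\int_{1/z}^\infty u^{-\gamma}e^{-uz}\ud u\le-cz^\gamma .
\]
For $z\ge2AK$, the range $z/(2K)\le u\le z/K$ in the second integral gives $g(z/K)Dw(z)\ge cz^\gamma$. Thus, with constants independent of $A$,
\begin{equation}\label{corrector}
\cL_Kw(z)\le\big(C\epsilon_A-c\ind_{\{z\notin(1/A,\,2AK)\}}\big)z^\gamma .
\end{equation}

Now let $\omega<\omega_*$. Put $\varphi=-\pi/4$, $0$ or $\pi/4$ according as $\gamma=0$, $\gamma\in(0,1)$ or $\gamma=1$. For small $\delta$, the function $\cos(\omega(x-1/2)+\varphi)$ is positive on $[-\delta,1+\delta]$. On this interval its derivative is positive if $\gamma=0$ and negative if $\gamma=1$. We extend it to $\chi\in C^3_b(\mathbb R)$ with $\inf\chi>0$. When $\gamma\in\{0,1\}$, we do so in such a way that $\chi'$ does not vanish and is a multiple of $e^{-|x|}$ near $\pm\infty$, so that $|\chi''|\le C|\chi'|$.

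By \eqref{tilt}, $f_0(z)=z^\gamma\chi(y/L)$ is non-decreasing and concave for large $K$, in all three cases. Therefore
\[
(\cL_K+\ell_\omega)f_0\le(\cA+\ell_\omega)f_0\le L^{-2}z^\gamma\big(o(1)+C\ind_{\{z\notin[K^{-\delta},K^{1+\delta}]\}}\big).
\]
Let $f=f_0+ML^{-2}w$, with $M$ a large constant independent of $A$. By \eqref{corrector}, we have $(\cL_K+\ell_\omega)f\le(C\epsilon_A+o(1))L^{-2}f$. Lemma \ref{lem:test}(i) gives $\lambda_K\ge\ell_\omega-(C\epsilon_A+o(1))L^{-2}$. We conclude by letting $A\to\infty$, and $\omega\to\omega_*$ in both bounds.
\end{proof}

\begin{proof}[Proof of part (ii)]
\emph{Upper bound.} Let $p\in(0,\kappa)$, so that $\Delta=\Phi(1)-\Phi(1+p)>0$, and let $J(z)=z(1+z)^p$. The derivative $J'$ is Lipschitz and $p$-H\"older, whence $\cB J\le Cz$. The ratio $\cA J/J$ is bounded and tends to $\Phi(1+p)$ at infinity. Hence $(\Phi(1)-\cA-\cB)J\ge\Delta J/2-C_1z$ for some $C_1>0$.

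Let $f=z-bK^{-p}J$ with $b\ge1$, and let $\epsilon=bC_1K^{-p}$. On $\{f>0\}$ we have $z\le K$, so $g(z/K)Df\le zg(z/K)\le C_2K^{-p}J$. On this set,
\[
(\cL_K-\Phi(1)+\epsilon)f\ge K^{-p}J\,\big(b\Delta/2-C_2-b\epsilon\big).
\]
This is non-negative if $b>2C_2/\Delta$ and $K$ is large. By Lemma \ref{lem:test}(ii), $\lambda_K+\Phi(1)\le CK^{-p}$.

\emph{Lower bound.} Take $p=a$ if $\kappa=a$, and any $p\in(\kappa,a)$ otherwise. Let $J(x)=x^{1+p}/(1+x^p)$. Since $|DJ|+|D^2J|\le CJ$, we have $(\Phi(1)-\cA)J\le CJ$. If $p=a$, then $xg(x)\ge cJ(x)$ on $(0,\infty)$. If $p<a$, such a bound holds away from $0$, while Fatou's lemma gives $\liminf_{x\to0}\cA J/J\ge\Phi(1+p)>\Phi(1)$. In both cases, for $b\in(0,1)$ small enough,
\[
b(\Phi(1)-\cA)J(x)-xg(x)\le-cJ(x),\qquad x>0 .
\]
Let $f(z)=(1+b)z-bKJ(z/K)$. Then $z\le f\le2z$ and $Df\ge z$. Moreover
\[
J''(x)=px^{p-1}\big(1+p+(1-p)x^p\big)(1+x^p)^{-3},
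\]
so $f$ is concave and $f''\le-cK^{-p}$ on $(0,2]$. We obtain
\[
(\cL_K-\Phi(1))f(z)\le-cKJ(z/K)+\cB f(z).
\]
Both terms on the right are non-positive. The first is at most $-cK^{-p}z$ for $z\ge1$, and the second is at most $-cK^{-p}z$ for $z\le1$. By Lemma \ref{lem:test}(i), $\lambda_K+\Phi(1)\ge cK^{-p}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}

The proof rests on three lemmas. The first describes the process on the scale $L$. The second describes the beginning and the end of a surviving path without competition. The third shows that competition can be ignored during these two periods.

After a linear change of time we may assume that $\sigma_\gamma=1$. We fix the initial state $z_0=e^{y_0}$. For $K\le\infty$, put
\begin{align*}
Q^K_t\phi(y)&=e^{-\Phi(\gamma)t-\gamma y}\,\EE^K_{e^y}\big[Z_t^\gamma\phi(\log Z_t)\ind_{\{Z_t>0\}}\big],\\
u^K_t(y)&=e^{-\Phi(\gamma)t-\gamma y}\,\PP^K_{e^y}(Z_t>0).
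\end{align*}
Then $(Q_t^K)$ is a semigroup and $u^K_{t+s}=Q^K_tu^K_s$. By \eqref{tilt} and \eqref{nest}, its generator is $\cG_K=\cG-k_K+\cE_K$, where
\[
k_K(y)=-z^{-\gamma}\cB z^\gamma+\gamma g(z/K)\asymp\Psi(e^{-y})+g(e^y/K),\qquad z=e^y,
\]
and the linear operator $\cE_K$ satisfies
\begin{equation}\label{Ebound}
|\cE_K\phi(y)|\le Ck_K(y)\sup_{v\ge y}e^{-(1-\gamma)(v-y)/2}\big(|\phi'(v)|+|\phi''(v)|\big).
\end{equation}
To see this, write $\phi(\log(z+x))=\phi(y)+\int_y^{\log(z+x)}\phi'$ in the formula for $\cB$, and use \eqref{nest} with $s=(1+\gamma)/2$.

Fix $\epsilon>0$ with $2\epsilon<\min(\beta,\gamma,1-\gamma)$. Dynkin's formula
\[
Q^K_t\phi=\phi+\int_0^tQ_r^K\cG_K\phi\,\ud r
\]
holds for $\phi\in C^2(\mathbb R)$ such that $\phi,\phi',\phi''$ are $O(e^{\epsilon|y|})$, and so does its time-dependent version. Indeed, $e^{-\Phi(s)t}Z_t^s$ is a supermartingale for $s\in(0,1]$. The case $s=1$ gives the uniform integrability needed to remove the stopping at $\tau_n$. The compensators for $s=\gamma\pm\epsilon$ show that $\int_0^tQ_r^K[(1+k_K)e^{\epsilon|\cdot|}]\ud r<\infty$. In particular,
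\begin{equation}\label{killing}
\int_0^tQ_r^Kk_K\,\ud r=1-Q^K_t1\le1 .
\end{equation}

Let $\cP_s$ be the semigroup of Brownian motion killed on leaving $(0,1)$. Its kernel is
\[
p_s(x,x')=2\sum_{n\ge1}e^{-n^2\pi^2s/2}\sin(n\pi x)\sin(n\pi x')
\]
on $[0,1]^2$, and we set it equal to $0$ elsewhere. Let $\cM$ be the set of functions $\phi:\mathbb R\to[0,1]$ such that $e^{\gamma y}\phi(y)$ is non-decreasing.

\begin{lemma}\label{lem:bulk}
As $K\to\infty$, locally uniformly in $s\in(0,\infty)$,
\begin{equation}\label{bulk}
\sup_{y\in\mathbb R}\Big|Q^K_{sL^2}\phi(y)-\cP_s[\phi(L\,\cdot)](y/L)\Big|\longrightarrow0 .
\end{equation}
This holds for $\phi=\chi(\cdot/L)$ with $\chi\in C_b(\mathbb R)$ fixed, and also uniformly over $\phi\in\cM$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix $n\ge1$ and $\delta>0$. Take $\chi\in C_b^3$ equal to $\sin(n\pi x)$ on $[0,1]$ and bounded by $\delta$ in absolute value elsewhere. On $[\delta L,(1-\delta)L]$ we have $k_K=o(L^{-2})$. Outside this interval $|\chi(\cdot/L)|\le n\pi\delta$, and outside $[0,L]$ we have $k_K\ge c$. So \eqref{taylor} and \eqref{Ebound} give
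\[
\Big|\Big(\cG_K+\frac{n^2\pi^2}{2L^2}\Big)\chi(\cdot/L)\Big|\le o(L^{-2})+(n\pi\delta+o(1))k_K .
\]
We apply Dynkin's formula and \eqref{killing}, and let $\delta\to0$. This proves \eqref{bulk} for $\chi=\sin(n\pi x)\ind_{[0,1]}$. By density, \eqref{bulk} holds for all continuous $\chi$ vanishing outside $(0,1)$.

The same argument applied to $\chi_0=x(1-x)\ind_{[0,1]}$ gives, uniformly in $y$,
\[
\int_0^sQ^K_{rL^2}1(y)\,\ud r=(\chi_0-\cP_s\chi_0)(y/L)+o(1)=\int_0^s\cP_r1(y/L)\,\ud r+o(1).
\]
Since $Q^K_t1$ is monotone in $t$, \eqref{bulk} follows for $\chi=1$. Consequently, for small $\delta$ and large $K$, the mass of $Q^K_{sL^2}(y,\cdot)$ outside $[\delta L,(1-\delta)L]$ is uniformly small. So \eqref{bulk} holds for all $\chi\in C_b(\mathbb R)$, uniformly over bounded equicontinuous families.

\emph{Step 2.} We show that \eqref{bulk} holds uniformly over the unit ball of $C_b^2(\mathbb R)$. Let $\phi$ be in this ball and let $Q^0_t\phi(y)=\EE^{(\gamma)}[\phi(y+\xi_t)]$. Dynkin's formula for $r\mapsto Q^0_{t-r}\phi$, together with \eqref{Ebound} and \eqref{killing}, gives
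\[
|Q^K_t\phi-Q^0_t\phi|\le C(1-Q^K_t1).
\]
Let $B$ be a standard Brownian motion. As $\xi$ is non-lattice, Stone's local limit theorem \cite{Stone} states that $\PP^{(\gamma)}(\xi_t\in I)-\PP(B_t\in I)=o(t^{-1/2})$, uniformly over intervals $I$ of a fixed length. By tightness of $\xi_t/\sqrt t$, the sum of the absolute values of these differences over a partition of $\mathbb R$ into such intervals tends to $0$. Since $\phi$ is bounded and Lipschitz, for fixed $\eta>0$ we get, uniformly in $y$ and $\phi$,
\[
Q^0_{\eta L^2}\phi(y)=\chi_\phi(y/L)+o(1),\qquad\text{where }\chi_\phi(x)=\EE[\phi(Lx+LB_\eta)].
\]
The functions $\chi_\phi$ form a bounded equicontinuous family, and $|\chi_\phi-\cP_\eta[\phi(L\,\cdot)]|\le1-\cP_\eta1$. We apply $Q^K_{(s-\eta)L^2}$ and use Step 1. The supremum in \eqref{bulk} is then at most $C\|\cP_{s-\eta}1-\cP_s1\|_\infty+o(1)$. It remains to let $\eta\to0$.

\emph{Step 3.} Let $\phi\in\cM$ and $h\in(0,1)$, and let $\zeta$ be a smooth probability density supported in $[0,1]$. Put $\phi^\pm(y)=e^{\pm\gamma h}\int\phi(y\pm hv)\zeta(v)\ud v$. Then $\phi^-\le\phi\le\phi^+$, and the $C_b^2$ norms of $\phi^\pm$ are bounded in terms of $h$. The uniform continuity of $p_s$ gives $|\cP_s[(\phi^+-\phi^-)(L\,\cdot)]|\le Ch+o(1)$. We apply Step 2 to $\phi^\pm$ and let $h\to0$.
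\end{proof}

We turn to the process without competition. With $U_0=\infty$, we define two families of finite measures on $\mathbb R$ by
\[
M_t(\phi)=Q^\infty_t\phi(y_0),\qquad\widehat M_t(\phi)=e^{-\Phi(\gamma)t}\,\EE\big[U_t^\gamma\phi(-\log U_t)\big].
\]
We also put $n_s(x)=\sqrt{2/\pi}\,s^{-3/2}x^+e^{-x^2/(2s)}$.

\begin{lemma}\label{lem:boundary}
There is $H\in(0,\infty)$ such that, as $t\to\infty$,
\[
\sqrt t\,M_t\big(\chi(\cdot/\sqrt t)\big)\to H\int\chi(x)n_1(x)\ud x\quad\text{for }\chi\in C_b(\mathbb R),\qquad M_t\big(e^{\,\cdot/\sqrt t}\big)=O(t^{-1/2}).
\]
The same holds for $\widehat M_t$, with a constant $\widehat H\in(0,\infty)$.
\end{lemma}

\begin{proof}
The measures $(\widehat M_{t+1})_{t\ge0}$ evolve under a semigroup whose generator has the same form as $\cG_\infty$. One replaces $\cG$ by the generator of $-\xi$, the function $k_\infty$ by $\gamma\Psi(e^{-y})$, and $\cE_\infty\phi$ by $\Psi(e^{-y})\phi'$. Dynkin's formula holds for the same reason as before, and $\widehat M_1(e^{\epsilon|\cdot|})<\infty$ by \eqref{cdi}. The argument below therefore covers both families. We write it for $M_t$, with $Q,k,\cE$ in place of $Q^\infty,k_\infty,\cE_\infty$.

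\emph{Step 1: a harmonic function.} Let $\theta$ be a smooth positive function, equal to $e^{-\epsilon y}$ for $y\le-1$ and to $2-e^{-\epsilon y}$ for $y\ge1$. As $y\to\infty$, we have $\cG\theta=-ce^{-\epsilon y}+O(e^{-2\epsilon y})$ with $c>0$, while $k=O(e^{-\beta y})$. As $y\to-\infty$, we have $\cG\theta=O(\theta)$, $k\to\infty$ and $|\cE\theta|\le C\epsilon k\theta$, with $C$ independent of $\epsilon$. After decreasing $\epsilon$, it follows that $\cG_\infty\theta\le-cke^{\epsilon|y|}+Ck$ on $\mathbb R$. By \eqref{killing}, for all $t$,
\begin{equation}\label{green}
Q_t\theta+c\int_0^tQ_r\big[ke^{\epsilon|\cdot|}\big]\ud r\le\theta+C .
\end{equation}
Let $\iota(y)=y$. Since $\cG\iota=0$, we have $|\cG_\infty\iota|\le Cke^{\epsilon|y|}$. Hence $|Q_t\iota-\iota|\le C\theta$, and
\[
\mathcal H:=\lim_{t\to\infty}Q_t\iota=\iota+\int_0^\infty Q_r\cG_\infty\iota\,\ud r
\]
exists. It satisfies $Q_t\mathcal H=\mathcal H$ and $\mathcal H(y)\ge y-C$ for $y\ge0$. Put $H=M_0(\mathcal H)$.

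\emph{Step 2: the rescaled equation.} For large $R$, let $M^R_s(\chi)=R\,M_{sR^2}(\chi(\cdot/R))$. Let $\chi$ be smooth, with $\chi(0)=0$ and first three derivatives $O(e^{|x|})$. By \eqref{Ebound}, $(\cE-k)[R\chi(\cdot/R)]$ is dominated by $Cke^{\epsilon|y|}$ and converges pointwise to $\chi'(0)\cG_\infty\iota$. Dynkin's formula and \eqref{green} give
\begin{equation}\label{rescaled}
M^R_s(\chi)=H\chi'(0)+\int_0^sM^R_r(\cG^R\chi)\,\ud r+\delta_R(s),
\end{equation}
where $\delta_R(s)$ is uniformly bounded and tends to $0$ as $R\to\infty$, for each $s>0$. Here
\[
\cG^R\chi(x):=R^2\cG[\chi(\cdot/R)](Rx)=\tfrac12\chi''(x)+O\big(R^{-1}e^{|x|}\big).
\]
Moreover $\cG^Re^{\pm x}=c_R^\pm e^{\pm x}$ with $c_R^\pm\to1/2$.

\emph{Step 3: bounds.} By \eqref{green}, $M_t(\theta)\le C$. Thus, for every $\delta>0$,
\begin{equation}\label{negative}
M_s^R\big(|e^{\pm x}-1|\ind_{\{x<0\}}\big)\le C,\qquad M^R_s\big(e^{|x|}\ind_{\{x<-\delta\}}\big)\to0 .
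\end{equation}
With $\chi=1-e^{-x}$, \eqref{rescaled} now gives $\int_0^sM_r^R(e^{-x})\ud r\le C$. Next take $\chi=e^x-1$, and note that $e^x\le2|e^x-1|+e^{-x}$. Gronwall's lemma gives
\[
M_s^R(|e^x-1|)+\int_0^sM_r^R(e^{|x|})\,\ud r\le C_s .
\]
The mass $M_s^R(1)$ is non-increasing in $s$, so it is at most $C_s/s$. Taking $s=1$ proves the second claim of the lemma.

\emph{Step 4: the limit.} For $\chi=\sin(\omega x)$, \eqref{rescaled} and Gronwall's lemma give
\[
M^R_s(\sin(\omega\,\cdot))\to H\omega e^{-\omega^2s/2}=H\int\sin(\omega x)n_s(x)\ud x .
\]
The measures $M_s^R$ are tight, and by \eqref{negative} their limit points are carried by $[0,\infty)$. By uniqueness of the sine transform, each limit point equals $Hn_s(x)\ud x$ on $(0,\infty)$. In particular $H\ge0$. To exclude an atom at $0$, take $\chi=x^2$, which is uniformly integrable by Step 3. We get
\[
\int_0^sM_r^R(1)\,\ud r\to H\int x^2n_s(x)\ud x=H\int_0^s\!\int n_r(x)\,\ud x\,\ud r .
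\]
By monotonicity, $M_s^R(1)\to H\int n_s(x)\ud x$. This proves the convergence.

Applied to a Dirac initial measure, the same argument shows that $\mathcal H\ge0$ everywhere. Now $H=M_t(\mathcal H)$ for all $t$, and $\mathcal H>0$ near $+\infty$. So $H>0$ provided that each half-line $(y,\infty)$ is charged by some $M_t$. This holds because $\xi$ oscillates under $\PP^{(\gamma)}$ and $\EE^\infty_z[Z_t\,|\,\xi]=ze^{\xi_t}$. For $\widehat M_t$ we use instead $U_t\le U_1e^{\xi_t-\xi_1}$.
\end{proof}

We record two consequences for $u^\infty_t$. By \eqref{duality}, $u_t^\infty(y)=\widehat M_t(F(y-\cdot))$, with $F$ as in \eqref{defF}. We have $|F'|\le F$ and $\int F(y)\ud y=\Gamma(1-\gamma)/\gamma$. With $\fc=\widehat H\,\Gamma(1-\gamma)/\gamma$, Lemma \ref{lem:boundary} gives, for each $\eta>0$, the weak convergence
\begin{equation}\label{uweak}
L^2u^\infty_{\eta L^2}(Lx)\,\ud x\longrightarrow\fc\,n_\eta(x)\,\ud x .
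\end{equation}
Moreover, for large $t$,
\begin{equation}\label{ubound}
|(u_t^\infty)'(y)|\le u^\infty_t(y)\le Ct^{-1}e^{-y^+/\sqrt t}.
\end{equation}
Indeed, the Kolmogorov--Rogozin inequality gives $\sup_v\PP^{(s)}(\xi_t\in[v,v+1])\le Ct^{-1/2}$, uniformly for $s$ near $\gamma$. Hence $\EE[1\wedge xe^{\xi_t}]\le Cx^se^{t\Phi(s)}t^{-1/2}$. Since $U_t\le U_{t/2}e^{\xi_t-\xi_{t/2}}$, we obtain
\[
\PP_z^\infty(Z_t>0)\le Cz^se^{t\Phi(s)/2}\,t^{-1/2}\,\EE\big[U^s_{t/2}\big].
\]
Then \eqref{ubound} follows from Lemma \ref{lem:boundary} on taking $s=\gamma$ and $s=\gamma-t^{-1/2}$.

\begin{lemma}\label{lem:compare}
Let $\|\phi\|_{\rm Lip}$ be the sum of $\|\phi\|_\infty$ and the Lipschitz constant of $\phi$. There is a constant $C$ such that, for all small $\eta>0$, all $K\ge K_0(\eta)$ and $t=\eta L^2$,
\[
0\le u^\infty_t-u_t^K\le C\eta L^{-2},\qquad|Q_t^\infty\phi(y_0)-Q_t^K\phi(y_0)|\le C\eta L^{-1}\|\phi\|_{\rm Lip}.
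\]
\end{lemma}

\begin{proof}
We build $Z^K$ and $Z^\infty$ from the same noises and the same initial state. We do the same for the CBLE $Z'$ obtained by replacing $g(Z_s/K)$ in \eqref{SDE} with the constant $g_0=g(K^{-1/2})$. Let $\tau$ be the first time at which $Z^\infty\ge\sqrt K$. By (F1), $Z^K\le Z^\infty$ and $Z'\le Z^\infty$. Before $\tau$, the process $Z^K$ coincides with the solution with competition $g\wedge g_0$, so that $Z'\le Z^K$.

Let $f(z)=\ind_{\{z>0\}}$ or $f(z)=z^\gamma$. Both are mixtures of the functions $1-e^{-\lambda z}$, $\lambda\in(0,\infty]$. The process $U'$ associated with $Z'$ in \eqref{duality} satisfies $U'\le U$, and hence $U'_t\ge e^{-g_0t}U_t$ by \eqref{flow}. By concavity, $\EE[f(Z'_t)]\ge e^{-g_0t}\EE[f(Z_t^\infty)]$. Therefore
\begin{equation}\label{diff}
0\le\EE\big[f(Z_t^\infty)-f(Z_t^K)\big]\le g_0t\,\EE[f(Z_t^\infty)]+\EE\big[f(Z_t^\infty)\ind_{\{\tau\le t\}}\big].
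\end{equation}
The first term on the right is negligible, since $g_0t=O(L^2K^{-\beta/2})$. For the second we use the strong Markov property and the quantity
\[
b(y)=e^{-\gamma y}\,\EE^\infty_{e^y}\big[e^{-\Phi(\gamma)\tau}Z_\tau^\gamma\ind_{\{\tau\le t\}}\big]\le1 .
\]

For $f=\ind_{\{z>0\}}$, the second term contributes at most $\sup\{u_r^\infty(y):r\le t,\ y\ge L/2\}$ to $u_t^\infty-u_t^K$. For $y\ge L/2$ and bounded $r$ we have $u_r^\infty(y)\le CK^{-\gamma/2}$. For large $r$, \eqref{ubound} gives $u_r^\infty(y)\le Cr^{-1}e^{-L/(2\sqrt r)}\le CrL^{-4}$. This proves the first claim.

For $f=z^\gamma$, the second term contributes at most $b(y_0)$ to $(Q_t^\infty1-Q_t^K1)(y_0)$. Let $e_t(y)=e^{y/\sqrt t}$. Since $\cG e_t\ge0$, Dynkin's formula and \eqref{green} give $Q_r^\infty e_t\ge e_t-C$ on $[0,\infty)$, for all $r$. Thus
\[
b(y_0)\big(e^{1/(2\sqrt\eta)}-C\big)\le M_t(e_t)\le Ct^{-1/2}.
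\]
So $b(y_0)\le C\eta/L$, which proves the second claim for $\phi=1$. In general, put $N=\|\phi\|_{\rm Lip}/\gamma$. The functions $e^{\gamma y}(N\pm\phi(y))$ are non-negative and non-decreasing, so $(Q_t^\infty-Q_t^K)(N\pm\phi)\ge0$ by (F1). This reduces the claim to the case $\phi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let
\[
j_s(x)=\partial_{x'}p_s(x,0+)=2\pi\sum_{n\ge1}ne^{-n^2\pi^2s/2}\sin(n\pi x)\ind_{[0,1]}(x).
\]
We claim that, as $K\to\infty$, locally uniformly in $s>0$,
\begin{gather}
\sup_{x\in\mathbb R}\big|L^2u^K_{sL^2}(Lx)-\fc\,j_s(x)\big|\to0,\label{end}\\
L\,Q^K_{sL^2}[\chi(\cdot/L)](y_0)\to H\int\chi(x)j_s(x)\ud x\qquad\text{for }\chi\in C_b(\mathbb R).\label{start}
\end{gather}
Fix a small $\eta>0$. By \eqref{ubound}, $L^2u^\infty_{\eta L^2}$ is a bounded multiple of an element of $\cM$. Lemmas \ref{lem:compare} and \ref{lem:bulk} and \eqref{uweak} then give, uniformly in $x$,
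\[
L^2u^K_{sL^2}(Lx)=Q^K_{(s-\eta)L^2}\big[L^2u^\infty_{\eta L^2}\big](Lx)+O(\eta)=\fc\,\cP_{s-\eta}n_\eta(x)+O(\eta)+o(1).
\]
Similarly, write $Q^K_{sL^2}=Q^K_{\eta L^2}Q^K_{(s-\eta)L^2}$. The mass $LQ^K_{\eta L^2}1(y_0)$ is bounded for fixed $\eta$. We apply Lemmas \ref{lem:bulk}, \ref{lem:compare} and \ref{lem:boundary} in this order. The left-hand side of \eqref{start} becomes
\[
H\int\chi(x)\cP_{s-\eta}n_\eta(x)\ud x+O(\eta)+o(1).
\]
As $\eta\to0$, the probability measure $xn_\eta(x)\ud x$ concentrates at $0$, so $\cP_{s-\eta}n_\eta\to j_s$ uniformly. This proves \eqref{end} and \eqref{start}.

Put $\mathfrak B(z_0)=\sqrt{2/\pi}\,\fc Hz_0^\gamma$ and $\varepsilon_K=\lambda_K+\Phi(\gamma)$. By Theorem \ref{thm:rates}, $\varepsilon_K\sim\pi^2/(2L^2)$. We must show that
\begin{equation}\label{goal}
e^{\varepsilon_Kt}u_t^K(y_0)\sim\sqrt{2/\pi}\,\fc H\,t^{-3/2}\,\Theta(t/L^2).
\end{equation}
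It is enough to consider sequences along which $t/L^2\to s\in[0,\infty]$.

\emph{Case $0<s<\infty$.} Since $u^K_t=Q^K_{t/2}u^K_{t/2}$, \eqref{end} and \eqref{start} give
\[
L^3u_t^K(y_0)\to\fc H\int j_{s/2}(x)^2\ud x=2\pi^2\fc H\sum_{n\ge1}n^2e^{-n^2\pi^2s/2}.
\]
This is \eqref{goal}.

\emph{Case $s=0$.} Fix a small $\eta$ and define $K'=e^{L'}$ by $t/2=\eta L'^2$. Eventually $K'\le K$, so that $u_t^{K'}\le u_t^K\le u_t^\infty$. By Lemmas \ref{lem:boundary} and \ref{lem:compare} and \eqref{ubound}, at the point $y_0$,
\[
u_t^\infty-u_t^{K'}=\big(Q^\infty_{t/2}-Q^{K'}_{t/2}\big)u^\infty_{t/2}+Q^{K'}_{t/2}\big(u^\infty_{t/2}-u^{K'}_{t/2}\big)\le C\eta\,t^{-3/2}.
\]
The previous case applies to $K'$. Since $\varepsilon_Kt\to0$ and $\Theta(0+)=1$, we obtain \eqref{goal} by letting $\eta\to0$.

\emph{Case $s=\infty$.} Let $\overline Q_t=e^{\varepsilon_Kt}Q^K_t$. The function $e^{-\gamma y}h_K(e^y)$ is invariant for $\overline Q_t$. It is bounded, being at most a multiple of $u_t^K$. Let $\widetilde h\in\cM$ be its multiple with supremum $1$. Lemma \ref{lem:bulk} and the series for $p_r$ give, for each $r\ge1$ and uniformly in $x$,
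\[
\widetilde h(Lx)=e^{\pi^2r/2}\cP_r[\widetilde h(L\,\cdot)](x)+o(1)=a_K\sin(\pi x)\ind_{[0,1]}(x)+O(e^{-r})+o(1),
\]
where $a_K=2\int_0^1\widetilde h(Lx)\sin(\pi x)\ud x$. Taking suprema shows that $a_K\to1$. Hence $\widetilde h(Lx)\to\sin(\pi x)\ind_{[0,1]}(x)$ uniformly.

By Lemma \ref{lem:bulk} again, $\overline Q_{L^2}1\le C\widetilde h+1/2$ for large $K$. Thus $\overline Q_{(n+1)L^2}1\le C\widetilde h+\frac12\overline Q_{nL^2}1$ for all $n$, and therefore
\begin{equation}\label{stable}
\sup_{t\ge0}\|\overline Q_t1\|_\infty\le C .
\end{equation}
Now fix $r\ge1$. By \eqref{end}, $L^2e^{\varepsilon_KrL^2}u^K_{rL^2}=2\pi\fc\,\widetilde h+O(e^{-r})$ uniformly, for large $K$. By \eqref{stable}, the right-hand side keeps this form when $\overline Q_{t-2rL^2}$ is applied to it. Finally we apply $L\overline Q_{rL^2}$ at $y_0$ and use \eqref{start}. This gives
\[
L^3e^{\varepsilon_Kt}u_t^K(y_0)=2\pi^2\fc H+O(e^{-r})+o(1).
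\]
We let $r\to\infty$. Since $\Theta(s)\sim\sqrt2\,\pi^{5/2}s^{3/2}$ at infinity, this is \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:super}}

We assume the hypotheses of Theorem \ref{thm:super}. The extinction probability of the CBLE will give an exact formula for $\lambda_K$ in terms of $\nu_K$. Most of the work consists in replacing $\nu_K$ by the law of $K\cX$ in that formula, with a small relative error.

\begin{lemma}\label{lem:stat}
For every $Y_0\in(0,\infty]$, the solution of \eqref{flow} converges in law to a variable $\cY\in(0,\infty)$, whose law is the unique stationary law on $(0,\infty)$. We have $\EE[G(\cY)]=\mm$, and $\PP(\cY<\delta)>0$ for all $\delta>0$. If $b,y>0$ and $G(b)<\mm$, then
\begin{equation}\label{lowertail}
\PP(\cY<be^{-y})\le\PP\Big(\inf_{s\ge0}\big(\xi_s-sG(b)\big)<-y\Big).
\end{equation}
If $f\in C^2(0,\infty)$ is monotone and $f,Df,D^2f$ are bounded, then
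\begin{equation}\label{stationary}
\EE[\cA f(\cY)]=\EE[G(\cY)Df(\cY)].
\end{equation}
\end{lemma}

\begin{proof}
Start from $Y_0=\infty$. Then $Y_t$ decreases stochastically in $t$, so it converges in law to some $\cY$. Considering the last time before $t$ at which $Y\ge b$, we see that
\[
\log Y_t\ge\log b+\inf_{s\le t}\big(\xi_t-\xi_s-(t-s)G(b)\big).
\]
Time reversal gives \eqref{lowertail}, and so $\cY>0$.

By tightness and Fatou's lemma, $Y$ almost surely spends an infinite time in some compact subset of $(0,\infty)$. If $Y'$ is another solution, then $\Delta=\log(Y/Y')\ge0$ has derivative $-(G(Y)-G(Ye^{-\Delta}))$. As $G$ is strictly increasing, $\Delta_t\to0$. This gives the convergence from any initial state, and the uniqueness. The limit is stationary because the flow is continuous in $Y_0$.

For the stationary solution, \eqref{flow} shows that $t^{-1}\int_0^tG(Y_s)\ud s\to\mm$ in probability. The ergodic theorem gives $\EE[G(\cY)]=\mm$. Since $Y_t\le Y_0e^{\xi_t}$ and $\xi$ is not a subordinator, $\PP(\cY<\delta)>0$. Finally, \eqref{stationary} follows from It\^o's formula.
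\end{proof}

\begin{lemma}\label{lem:qsd}
Let $\bar\nu_K$ be the image of $\nu_K$ under $z\mapsto z/K$. As $K\to\infty$, we have $\lambda_K\to0$, and $\bar\nu_K$ converges weakly to the law of $\cX$. Moreover, for all $A>0$,
\begin{equation}\label{ui}
\nu_K(0,A]\le C_A\lambda_K,\qquad\lim_{M\to\infty}\limsup_{K\to\infty}\bar\nu_K\big(g\ind_{(M,\infty)}\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We first check that if $Z_0/K\to x\in[0,\infty)$, then $Z_t/K\to X_t$ in probability, where $X_0=x$ (and $X\equiv0$ if $x=0$). The non-negative supermartingale $V=Ze^{-\xi}/K$ satisfies
\[
V_t=V_0-\int_0^tV_s\,g(V_se^{\xi_s})\,\ud s+N^K_t,
\]
where $N^K$ is a local martingale. Stop when $V$ or $|\xi|$ exceeds a large constant. The Gaussian part of $N^K$ and the branching jumps smaller than $\sqrt K$ have second moment at most $CK^{-1}(\varrho^2+\int_0^{\sqrt K}u^2\mu(\ud u))$. The other jumps have first absolute moment at most $C\int_{\sqrt K}^\infty u\,\mu(\ud u)$. Both bounds tend to $0$, so $N^K\to0$ locally uniformly in probability. The claim follows from the Arzel\`a--Ascoli theorem and the uniqueness for \eqref{flow}.

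Choose $\delta$ with $\PP(\cX>\delta)>1/2$. By (F1), $e^{-\lambda_Kt}\ge\PP^K_{\delta K}(Z_t\ge\delta K)$. For each large $t$, the right-hand side exceeds $1/2$ when $K$ is large. Hence $\lambda_K\to0$. The first bound in \eqref{ui} follows from $\nu_K(0,A]\,\PP_A^\infty(Z_1=0)\le1-e^{-\lambda_K}$.

Let $a=\cA\log(1+\cdot)$. As $\EE|\xi_1|<\infty$, this function is bounded, with $a(0+)=0$ and $a(\infty)=\mm$. By \eqref{H1} and monotonicity, $g(x)/\log x\to\infty$ at infinity. We may thus apply Lemma \ref{lem:test}(i) to the concave function $\log(1+z/(MK))$, and we get
\[
\int\frac{xg(x)}{x+M}\,\bar\nu_K(\ud x)\le\int\big(a(x/M)+\lambda_K\log(1+x/M)\big)\bar\nu_K(\ud x).
\]
Before separating the terms, the case $M=1$ shows that $\bar\nu_K(g)\le C$. In particular all these integrals are finite, and $(\bar\nu_K)$ is tight on $[0,\infty)$. Letting $K\to\infty$ and then $M\to\infty$ gives the second part of \eqref{ui}.

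By quasi-stationarity and the first two paragraphs, a limit point of $\bar\nu_K$ is invariant for $X$ on $[0,\infty)$. It is therefore of the form $p\delta_0+(1-p)\PP(\cX\in\cdot)$. Along the corresponding sequence, $\bar\nu_K(g)\to(1-p)\mm$. The function $f_n(z)=\log(1+z)-\log(1+z/n)$ is bounded, increasing and concave for $n>1$. So $\nu_K(\cL_Kf_n)\le0$ by Lemma \ref{lem:test}(iii). By \eqref{nest},
\[
\cL_Kf_n(z)\ge a(z)-a(z/n)-C\Psi\big(1/(1+z)\big)-g(z/K).
\]
We integrate against $\nu_K$, and let $n\to\infty$ and then $K\to\infty$. The first bound in \eqref{ui} yields $\mm\le(1-p)\mm$, that is, $p=0$.
\end{proof}

Let
\[
q(z)=\EE[e^{-z\cU}],\qquad r(z)=-Dq(z)=\EE[z\cU e^{-z\cU}].
\]
By \eqref{duality}, $q$ is the extinction probability of the CBLE. We have $\Lambda(K)=\EE[g(\cX)r(K\cX)]\le\mm$. Applying \eqref{stationary} to $\cU$ and $u\mapsto e^{-zu}$, and then to $\cX$ and $x\mapsto q(Kx)$, we get
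\begin{equation}\label{harmonic}
(\cA+\cB)q=0,\qquad\EE[\cB q(K\cX)]=\Lambda(K).
\end{equation}
In particular $\cL_Kq=g(z/K)r\ge0$. Lemma \ref{lem:test}(iii) gives the exact formula
\begin{equation}\label{exact}
\lambda_K\big(1-\nu_K(q)\big)=\int g(x)r(Kx)\,\bar\nu_K(\ud x).
\end{equation}
The next lemma is the key estimate. It controls the small values of $x$ without any information on the tails of $\xi$.

\begin{lemma}\label{lem:flux}
Let $I=(0,1]$, or $I=[b,2b]$ with $b\ge1$. Then, with $C$ independent of $I$ and $K$,
\[
\nu_K(r\ind_I)\le C\lambda_K\qquad\text{and}\qquad\EE[(r\ind_I)(K\cX)]\le C\Lambda(K).
\]
\end{lemma}

\begin{proof}
Let $I=(0,1]$. The first bound follows from \eqref{ui}. The ratio $\cB q(z)/r(z)$ is the mean of $\Psi(\cU)$ under the law biased by $\cU e^{-z\cU}$, so it is non-increasing in $z$. Thus $r\le C\cB q$ on $(0,1]$, and the second bound follows from \eqref{harmonic}.

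We next show that for each $N>1$,
\begin{equation}\label{doubling}
|q'(v)|\ge c_N|q'(z)|\qquad\text{if }z\ge1\text{ and }0<v\le Nz .
\end{equation}
As $\xi$ is not a subordinator, there are $t$ and $M$ such that the event $\{\xi_t\le-\log N,\ \sup_{s\le t}|\xi_s|\le M\}$ has positive probability. Let $U$ be stationary. On this event, $c\le U_t/U_0\le1/N$ provided that $U_0\le1$. Hence $\EE[\cU e^{-v\cU}]\ge c\,\EE[\cU e^{-z\cU}\ind_{\{\cU\le1\}}]$. Under the biased law, the probability of $\{\cU\le1\}$ is positive and non-decreasing in $z$. This proves \eqref{doubling}.

Now let $I=[b,2b]$. Put $\chi(z)=b/(b+z)$ and $f(z)=\int_z^\infty\chi(v)|q'(v)|\ud v\in[0,1]$. A direct computation gives $\cA f=\chi\cA q+\Upsilon$, where
\[
\Upsilon(z)=\frac{\sigma^2}2|D\chi(z)|\,r(z)+\int\Pi(\ud y)\int_z^{ze^y}\big(\chi(z)-\chi(v)\big)|q'(v)|\,\ud v .
\]
The inner integral is non-negative for both signs of $y$, because $\chi$ decreases. For the same reason, $\cB f\ge\chi\cB q$. Since $\sigma>0$ or $\Pi\ne0$, scaling and \eqref{doubling} show that $\Upsilon\ge c\,r\ind_I$, with $c$ independent of $b$.

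As $Df\le0$, \eqref{harmonic} gives $\cL_Kf\ge\Upsilon$. By Lemma \ref{lem:test}(iii), $\nu_K(\Upsilon)\le\lambda_K$. By \eqref{stationary}, $\EE[\cA f(K\cX)]\le0$. Since $\cB q\ge0$, we conclude that $\EE[\Upsilon(K\cX)]\le\EE[(\chi\cB q)(K\cX)]\le\Lambda(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Let $\rho_K(x)=r(Kx)/\lambda_K$. By \eqref{ui}, $\nu_K(q)\to0$. So \eqref{exact} gives $\bar\nu_K(g\rho_K)\to1$, and we must show that $\EE[(g\rho_K)(\cX)]=\Lambda(K)/\lambda_K\to1$.

The function $\rho_K(x)/x$ is convex and non-increasing. For every $\delta>0$, \eqref{exact} therefore gives
\[
1\ge\frac{\rho_K(\delta)}\delta\int_{(0,\delta)}xg(x)\,\bar\nu_K(\ud x).
\]
The integral has a positive lower limit, by Lemmas \ref{lem:stat} and \ref{lem:qsd}. Hence, for large $K$, the functions $\rho_K$ are uniformly bounded on compact subsets of $(0,\infty)$. By convexity they are also uniformly Lipschitz there. Lemma \ref{lem:qsd} now implies that
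\begin{equation}\label{middle}
\bar\nu_K(\chi g\rho_K)-\EE[(\chi g\rho_K)(\cX)]\to0\qquad\text{for all }\chi\in C_c(0,\infty).
\end{equation}

The case $\delta=1$ says that $r(K)\le C\lambda_K$ for large $K$. As $\lambda_K$ is non-increasing, we get $r(Kx)\le C\lambda_{Kx}\le C\lambda_K$ for $x\ge1$. Thus $\rho_K\le C$ on $[1,\infty)$. By \eqref{ui} and $\EE[g(\cX)]<\infty$, the set $\{x>M\}$ contributes arbitrarily little to both integrals when $M$ is large.

For small $x$, we sum the bounds of Lemma \ref{lem:flux} over $(0,1]$ and the dyadic intervals up to $\delta K$. For $K\ge1/\delta$ we have $\sum_{1\le2^j\le2\delta K}g(2^j/K)\le C\epsilon(\delta)$, where $\epsilon(\delta)=\int_0^{4\delta}g(x)x^{-1}\ud x$. Hence
\[
\bar\nu_K\big(g\rho_K\ind_{(0,\delta)}\big)\le C\epsilon(\delta),\qquad\EE\big[(g\rho_K\ind_{(0,\delta)})(\cX)\big]\le C\epsilon(\delta)\frac{\Lambda(K)}{\lambda_K}.
\]
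Since $\epsilon(0+)=0$, these estimates and \eqref{middle} prove \eqref{universal}.

Suppose finally that $\overline\Pi$ is regularly varying with index smaller than $-1$, and put $I(y)=\int_y^\infty\overline\Pi(v)\ud v$. Veraverbeke's theorem for L\'evy processes (see \cite{MZ}) states that, for $b<\mm$,
\[
\PP\Big(\inf_{s\ge0}(\xi_s-bs)<-y\Big)\sim\frac{I(y)}{\mm-b}\qquad\text{as }y\to\infty .
\]
By \eqref{lowertail}, both $\PP(\cU<e^{-y})$ and $\PP(\cX<e^{-y})$ are at most $(1+o(1))I(y)/\mm$. So $q(e^y)\le\PP(\cU<ye^{-y})+e^{-y}$ satisfies the same bound. Conversely, $\cA q\le0$, so $q(ze^{\xi_t})$ is a supermartingale. Optional stopping gives $q(e^y)\ge q(\delta)\PP(\inf_s\xi_s<\log\delta-y)$ for every $\delta>0$. As $q(0+)=1$, we obtain $q(e^y)\sim I(y)/\mm$.

Now $\int_L^\infty\Lambda(e^v)\ud v=\EE[g(\cX)q(K\cX)]$. The event $\{\cX<K^{-1/2}\}$ contributes at most $Cg(K^{-1/2})I(L/2)=o(I(L))$. On its complement, $q(K\cX)/q(K)$ is bounded and tends to $1$. Since $\EE[g(\cX)]=\mm$, dominated convergence and \eqref{universal} give $\int_L^\infty\lambda_{e^v}\ud v\sim I(L)$. The monotone density theorem yields $\lambda_K\sim\overline\Pi(L)$.
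\end{proof}

\subsection{The stable case}

We finish by making \eqref{universal} explicit when $\psi(\lambda)=C\lambda^{1+\beta}$ and $g(x)=x^a$, with $\beta\in(0,1]$ and $a>0$. Equation \eqref{flow} is then linear in $U^{-\beta}$, respectively in $X^{-a}$. By time reversal,
\[
\cU\overset{(d)}{=}\Big(\beta C\int_0^\infty e^{-\beta\xi_s}\ud s\Big)^{-1/\beta},\qquad\cX\overset{(d)}{=}\Big(a\int_0^\infty e^{-a\xi_s}\ud s\Big)^{-1/a}.
\]
So the extinction rate is expressed through two independent exponential functionals of the environment.

As a check, take $\psi(\lambda)=\varrho^2\lambda^2$, $g(x)=x$ and $\xi_t=\mm t+\sigma B_t$. By Dufresne's identity, $2\cX/\sigma^2$ and $2\varrho^2\cU/\sigma^2$ are gamma variables with shape $\theta=2\mm/\sigma^2$. Formula \eqref{universal} becomes
\[
\lambda_K\sim\frac{\mm}{\Gamma(\theta)}\Big(\frac{4\varrho^2}{\sigma^4K}\Big)^\theta ,
\]
whose exponent is the one found by Lande \cite{Lande} for diffusion models.

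\end{document}
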